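# Local cohomology determines the size of Koszul cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a finitely generated module over a Noetherian local ring $(R,\mathfrak m)$. Klein characterized when the lengths of the Koszul cohomology modules $H^i(\mathbf x;M)$ stay bounded as $\mathbf x$ ranges over all systems of parameters. We determine these lengths for every $M$ and every $\mathbf x$, up to a factor independent of $\mathbf x$. The same estimate holds for partial Euler characteristics and, for unmixed modules, for the first Hilbert coefficient. We also find the optimal threshold in Klein's asymptotic criterion, compute her asymptotic ratio exactly over regular rings, and answer her two questions on Lech's limit formula.

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a Noetherian local ring of dimension $d$ and $M$ is a finitely generated $R$-module. We write $\ell$ for length and $e(I;L)$ for the Hilbert–Samuel multiplicity of $I$ on $L$, computed in dimension $\dim L$.

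An *$n$-sequence* is a sequence $\mathbf x=x_1,\dots,x_n$ that generates an $\mathfrak m$-primary ideal $I$. Thus the $d$-sequences are the systems of parameters. The Koszul cohomology $H^i(\mathbf x;M)\cong H_{n-i}(\mathbf x;M)$ depends, up to isomorphism, only on $I$ and $n$. Put
$$\chi^i(\mathbf x;M)=\sum_{j=0}^i(-1)^{i-j}\,\ell H^j(\mathbf x;M).$$
If $n=d=\dim M$, Serre's formula [Se] gives $\chi^{d-1}(\mathbf x;M)=\ell(M/IM)-e(I;M)$.

For a function $f$ of parameter ideals, set
$$\limsup_{I\to0}f(I)=\lim_{s\to\infty}\ \sup\{f(I): I\subseteq\mathfrak m^s\text{ a parameter ideal}\}.$$

### Previously known results

**Theorem (Klein [K]).** *Suppose $\dim M=d$ and $0\le i<d$. The following are equivalent.*

- *$H^j_{\mathfrak m}(M)$ has finite length for all $j\le i$.*
- *$\ell H^j(\mathbf x;M)$ is bounded over all systems of parameters, for all $j\le i$.*
- *$\limsup_{I\to0}\ell H^j(\mathbf x;M)/\ell(R/I)=0$ for all $j\le i$.*

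For quasi-unmixed $M$, Klein also shows that it suffices to check the last condition for $j=i$. She asks which sequences of parameter ideals $I_t\subseteq\mathfrak m^t$ satisfy Lech's limit formula $e(I_t;M)/\ell(M/I_tM)\to1$, and which have asymptotically negligible Koszul cohomology [K, Questions 1 and 2].

The other relevant results are the following.

- Cuong, Schenzel and Trung [CST] characterized the modules for which $\ell(M/IM)-e(I;M)$ is bounded.
- Schenzel [Sch] bounded Koszul cohomology from above, and annihilated it, in terms of local cohomology.
- Cuong [C] and Cuong–Khoi [CK] studied the growth of partial Euler characteristics along powers of one fixed system of parameters.
- Klein, Ma, Quy, Smirnov and Yao [KMQSY] proved the Stückrad–Vogel conjecture and deduced uniform upper bounds. For quasi-unmixed $M$ of dimension $d$ they show that $\ell H_j(\mathbf x^t;M)\le Kt^{-j}\ell(M/\mathbf x^tM)$, where $\mathbf x^t=x_1^t,\dots,x_d^t$ and $K$ is independent of $\mathbf x$ and $t$.
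- Ghezzi, Goto, Hong, Ozeki, Phuong and Vasconcelos [G+] bounded both $\ell(M/IM)-e(I;M)$ and $-e_1(I;M)$ from above by homological degrees. Here $e_1$ is the first Hilbert coefficient. For unmixed $M$, they showed that these two functions of $I$ vanish together and are bounded together.
- Hochster and Strahan [HS] recently extended Lech's formula in a different direction, to certain families of monomial ideals in a fixed system of parameters.

To our knowledge, no matching lower bound valid for all systems of parameters was known.

### New results

Define
$$S_i(I)=\bigoplus_{j=0}^i\bigl(0:_{H^j_{\mathfrak m}(M)}I\bigr),\qquad \mathfrak b_i=\prod_{j=0}^i\operatorname{Ann}_{\widehat R}H^j_{\mathfrak m}(M).$$
Let $\Lambda_i$ be the finite set of minimal primes of $\mathfrak b_i$ in $\widehat R$. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$ for a constant $C$ depending only on $R$, $M$ and $n$.

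**Theorem A.** *Fix $R$, $M$ and $n$. The following hold uniformly over all $n$-sequences $\mathbf x$ and all $0\le i\le n$, where $I=(\mathbf x)$.*

1. *We have*
$$\ell H^i(\mathbf x;M)\ \asymp\ \ell S_i(I)\ \asymp\ \ell\bigl(\widehat R/(I\widehat R+\mathfrak b_i)\bigr)\ \asymp\ \sum_{P\in\Lambda_i}e(I;\widehat R/P).$$
2. *If $i<n$, then $\chi^i(\mathbf x;M)\le\ell H^i(\mathbf x;M)$ and $\chi^i(\mathbf x;M)\asymp\ell H^i(\mathbf x;M)$.*
3. *For an integer $C$ independent of $\mathbf x$,*
$$\bigl(\operatorname{Ann}_{\widehat R}H^i(\mathbf x;M)\bigr)^C\subseteq I\widehat R+\mathfrak b_i\subseteq\operatorname{Ann}_{\widehat R}H^i(\mathbf x;M).$$

There are no further hypotheses on $R$ or $M$. The new content is the lower bounds for $\ell H^i$ and $\chi^i$, together with the first inclusion in (3). The upper bounds are in the spirit of [Sch] and [KMQSY], and the second inclusion in (3) is classical.

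The theorem contains a quantitative form of the rigidity of Koszul homology:
$$\ell H_{j+1}(\mathbf x;M)\le C\,\ell H_j(\mathbf x;M)\qquad(j\ge0).$$
The constants must depend on $M$, as one sees from $M=k[[u,v]]/(u,v)^s$ and $\mathbf x=u,v$. They must also depend on $n$, as one sees from $M=k$.

Let $\nu(R)$ be the least colength of a parameter ideal of $R$. It equals $e(\mathfrak m;R)$ if $R$ is Cohen–Macaulay and $k$ is infinite.

**Theorem B.** *For any $M$ and any $0\le i<d$, the following are equivalent.*

- (a) *$H^j_{\mathfrak m}(M)$ has finite length for all $j\le i$.*
- (b) *$\ell H^j(\mathbf x;M)$ is bounded over all systems of parameters, for all $j\le i$.*
- (c) $\displaystyle\limsup_{I\to0}\ \ell H^i(\mathbf x;M)/\ell(R/I)<1/\nu(R)$.
- (d) $\displaystyle\limsup_{I\to0}\ \chi^i(\mathbf x;M)/\ell(R/I)<1/\nu(R)$.

Thus, in Klein's criterion, one index suffices for every module, $\ell H^i$ may be replaced by the smaller number $\chi^i$, and convergence to zero may be replaced by an explicit threshold independent of $M$. The threshold is optimal (Example 4.3).

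**Theorem C.** *Suppose $R$ is Cohen–Macaulay, $d\ge1$, and $R_P$ is regular for all primes $P\ne\mathfrak m$. Then for $0\le i\le d$,*
$$\limsup_{I\to0}\frac{\ell H^i(\mathbf x;M)}{\ell(R/I)}=\max_{P\ne\mathfrak m}\beta^{R_P}_{d-i}(M_P),$$
*where $\beta_j$ denotes the $j$-th Betti number.*

The next result answers Klein's two questions.

**Corollary D.** *Suppose $\dim M=d\ge1$, and let $I_t=(\mathbf x_t)$ be any sequence of parameter ideals.*

1. *The following are equivalent:*
   - (i) *$e(I_t;M)/\ell(M/I_tM)\to1$;*
   - (ii) *$\ell H^i(\mathbf x_t;M)/\ell(M/I_tM)\to0$ for all $i<d$;*
   - (iii) *$e(I_t;\widehat R/P)/e(I_t;M)\to0$ for each $P\in\Lambda_{d-1}$.*
2. *We have $\ell H^i(\mathbf x_t;M)/\ell(R/I_t)\to0$ for all $i<d$ if and only if $e(I_t;\widehat R/P)/\ell(R/I_t)\to0$ for each $P\in\Lambda_{d-1}$.*

In particular, whether Lech's formula holds depends only on the integral closures of the $I_t$.

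Finally, we make the parallel observed in [G+] quantitative. Recall that $M$ is *unmixed* if $\dim\widehat R/P=\dim M$ for every $P\in\operatorname{Ass}\widehat M$.

**Theorem E.** *If $M$ is unmixed of dimension $d\ge2$, then, uniformly over all parameter ideals $I$,*
$$-e_1(I;M)\ \asymp\ \ell(M/IM)-e(I;M)\ \asymp\sum_{P\in\Lambda_{d-1}}e(I;\widehat R/P).$$

### Method

The classical proof of Koszul rigidity [Se] adds one element at a time and applies Nakayama's lemma, which gives no bounds. We run that argument on the Čech complex of $M$, using general generators of $I$. The uniform Briançon–Skoda theorem then makes each new element nilpotent of bounded order on the relevant modules. For such an element, Nakayama's lemma becomes an inequality of lengths.

## 2. Preliminaries

Write $(-)^\vee$ for the Matlis dual. We use the following known results.

**(F1) Local duality** [BH, §3.5]. If $R$ is complete, then $D^q:=H^q_{\mathfrak m}(M)^\vee$ is finitely generated, and
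$$P\in\operatorname{Supp}D^q\iff H^{\,q-\dim R/P}_{PR_P}(M_P)\ne0.$$
Hence $\dim D^q\le q$ and $\dim R/\mathfrak b_i\le i$. Dimension bounds are understood to allow the zero module.

**(F2) Uniform Briançon–Skoda** [Hu, Theorem 4.13]. If $A$ is a reduced complete local ring, there is an integer $b\ge1$ such that $\overline{J^{b}}\subseteq J$ for every ideal $J$ of $A$.

**(F3) Comparison of colengths** [KMQSY, Theorem 4.4 and Theorem A]. If finitely generated modules $L,L'$ have the same support, then $\ell(L/IL)$ and $\ell(L'/IL')$ are bounded by constant multiples of each other as $I$ ranges over the $\mathfrak m$-primary ideals. If $A$ is a complete local domain, the same holds for $\ell(A/I)$ and $e(I;A)$.

**(F4) Associativity in dimension one** [BH, §4.7]. If $A$ is a one-dimensional local ring, $f$ is a parameter, and $H$ is a finitely generated $A$-module, then
$$\ell(H/fH)-\ell(0:_Hf)=\sum_{Q\in\operatorname{Min}A}\ell(H_Q)\,\ell\bigl(A/(Q,f)\bigr).$$

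For modules $A,B$ of finite length, write $A\preceq_cB$ if $A$ has a filtration with at most $c$ factors, each isomorphic to a subquotient of $B$. Write $A\preceq B$ if $c$ can be chosen to depend only on $R$, $M$ and $n$.

**Lemma 2.1.**

1. *If $A\preceq_cB$, then $\ell A\le c\,\ell B$, $(\operatorname{Ann}B)^c\subseteq\operatorname{Ann}A$, and $A^\vee\preceq_cB^\vee$.*
2. *If $A\preceq_cB\preceq_{c'}B'$, then $A\preceq_{cc'}B'$.*
3. *If $0\to A'\to A\to A''\to0$ is exact, $A'\preceq_cB$ and $A''\preceq_{c'}B$, then $A\preceq_{c+c'}B$.*
4. *If $x^NA=0$, then $A\preceq_NA/xA$ and $A\preceq_N(0:_Ax)$.*

*Proof.* Parts (1) and (3) are immediate. Part (2) holds because a filtration of $B$ induces a filtration on each of its subquotients. For (4), each $x^sA/x^{s+1}A$ is a quotient of $A/xA$, and multiplication by $x^s$ embeds $(0:_Ax^{s+1})/(0:_Ax^s)$ in $(0:_Ax)$. ∎

**Lemma 2.2.** *Suppose $R$ is complete and $k$ is infinite. Let $\mathfrak c_0,\dots,\mathfrak c_n$ be ideals with $\dim R/\mathfrak c_r\le r$. There is an integer $N\ge1$ such that every $\mathfrak m$-primary ideal $I$ generated by $n$ elements has generators $x_1,\dots,x_n$ satisfying*
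$$I^N\subseteq(x_1,\dots,x_r)+\mathfrak c_r\qquad(0\le r\le n).$$
*If $\dim M=n$, we may also arrange that each $x_s$ is superficial for $M/(x_1,\dots,x_{s-1})M$ with respect to $I$.*

*Proof.* We may ignore the indices with $\mathfrak c_r=R$. Put $A_r=R/\sqrt{\mathfrak c_r}$. Choose $b$ satisfying (F2) for all the $A_r$, and choose $a$ with $(\sqrt{\mathfrak c_r})^a\subseteq\mathfrak c_r$ for all $r$. Set $N=ab$.

Let $I=(u_1,\dots,u_n)$. These generators present each fiber cone
$$F_r=\bigoplus_t I^tA_r/\mathfrak mI^tA_r$$
as a quotient of $k[X_1,\dots,X_n]$, and $\dim F_r\le r$. Choose linear forms $\xi_1,\dots,\xi_n$ successively. Require $\xi_s$ to lie outside the span of its predecessors and outside every non-maximal minimal prime of each $F_r/(\xi_1,\dots,\xi_{s-1})$. This excludes only finitely many proper subspaces, so it is possible. Lift $\xi_s$ to a linear combination $x_s$ of the $u_j$.

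The $x_s$ generate $I$, and $F_r/(\xi_1,\dots,\xi_r)$ is Artinian. Hence $J=(x_1,\dots,x_r)A_r$ is a reduction of $IA_r$, so
$$I^bA_r\subseteq\overline{J^b}\subseteq J.$$
Thus $I^b\subseteq(x_1,\dots,x_r)+\sqrt{\mathfrak c_r}$. Taking $a$-th powers gives the required inclusion.

For superficiality, put $G=\operatorname{gr}_I(R)$. It suffices that the class of $x_s$ in $G_1$ avoid the associated primes of $\operatorname{gr}_I(M/(x_1,\dots,x_{s-1})M)$ that do not contain $G_1$. These primes contain the nilpotent ideal $\mathfrak mG$. So this condition excludes only finitely many further proper subspaces in the choice of $\xi_s$. ∎

## 3. Proof of Theorem A

In §3.1 and §3.2, assume that $R$ is complete and $k$ is infinite.

### 3.1. Uniform rigidity

Let $\check C$ be the Čech complex on generators of $\mathfrak m$, so that $H^q(\check C\otimes M)=H^q_{\mathfrak m}(M)$. For an $n$-sequence $\mathbf x$ and $0\le r\le n$, set
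$$T^i_r=H^i\bigl(K^\bullet(x_1,\dots,x_r)\otimes\check C\otimes M\bigr),$$
where $K^\bullet$ is the cohomological Koszul complex. Then $T_0^i=H^i_{\mathfrak m}(M)$, and $T^i_r=0$ for $i<0$. For $r<n$ there are exact sequences
$$0\longrightarrow T^{i-1}_r/x_{r+1}T^{i-1}_r\longrightarrow T^i_{r+1}\longrightarrow(0:_{T^i_r}x_{r+1})\longrightarrow0.\tag{3.1}$$
In particular, every $T^i_r$ is Artinian.

The double complex gives two first-quadrant spectral sequences:
$$E_2^{p,q}=H^p\bigl(x_1,\dots,x_r;H^q_{\mathfrak m}(M)\bigr)\Longrightarrow T_r^{p+q},\tag{3.2}$$
$${}'E_2^{p,q}=H^p_{\mathfrak m}\bigl(H^q(x_1,\dots,x_r;M)\bigr)\Longrightarrow T_r^{p+q}.\tag{3.3}$$
Since each $H^q(\mathbf x;M)$ has finite length, (3.3) gives $T^i_n\cong H^i(\mathbf x;M)$.

By (3.2), $\mathfrak b_i$ kills $T^i_r$. The elements $x_1,\dots,x_r$ also kill $T^i_r$, because they act null-homotopically on their Koszul complex. Thus
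$$\bigl((x_1,\dots,x_r)+\mathfrak b_i\bigr)\,T^i_r=0.\tag{3.4}$$

Call $\mathbf x$ *$N$-adapted* if $I^N\subseteq(x_1,\dots,x_r)+\mathfrak b_r$ for all $0\le r\le n$. Put
$$\Delta_i=\bigoplus_{j=0}^iT^j_j.$$

**Proposition 3.1.** *Let $\mathbf x$ be $N$-adapted and let $0\le i\le r\le n$. Then $T^i_r$ has finite length, and*
$$\Delta_i\ \preceq_{(n+1)N^n}\ T^i_r\ \preceq_{2^n}\ \Delta_i.$$
*If $i<n$, then $N^{-1}\ell T^i_{n-1}\le\chi^i(\mathbf x;M)\le\ell H^i(\mathbf x;M)$.*

*Proof.* Since $i\le r$, we have
$$I^N\subseteq(x_1,\dots,x_i)+\mathfrak b_i\subseteq(x_1,\dots,x_r)+\mathfrak b_i.$$
So $I^NT^i_r=0$ by (3.4). As $T^i_r$ is Artinian, it has finite length.

For $i\le r<n$, Lemma 2.1(4) and (3.1) give
$$T^i_r\preceq_N T^i_r/x_{r+1}T^i_r\preceq_1T^{i+1}_{r+1},\qquad T^i_r\preceq_N(0:_{T^i_r}x_{r+1})\preceq_1T^i_{r+1}.$$
Let $j\le i\le r\le n$. Starting from $T^j_j$, apply the first relation $i-j$ times and then the second $r-i$ times. This gives $T^j_j\preceq_{N^{r-j}}T^i_r$. Summing over $j$ proves the first comparison.

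Next we show $T^i_r\preceq_{2^r}\Delta_i$ by induction on $r$. This is trivial if $r=i$. If $r>i$, then (3.1) filters $T^i_r$ by a quotient of $T^{i-1}_{r-1}$ and a submodule of $T^i_{r-1}$. The induction hypothesis applies to both, and $\Delta_{i-1}\subseteq\Delta_i$. This proves the second comparison.

Finally, for $j\le n-1$ the module $T^j_{n-1}$ has finite length, so
$$c_j:=\ell(0:_{T^j_{n-1}}x_n)=\ell(T^j_{n-1}/x_nT^j_{n-1}).$$
By (3.1), $\ell H^j(\mathbf x;M)=c_{j-1}+c_j$ for $j\le n-1$, where $c_{-1}=0$. Hence
$$\chi^i(\mathbf x;M)=c_i\le\ell H^i(\mathbf x;M).$$
Lemma 2.1(4) gives $c_i\ge N^{-1}\ell T^i_{n-1}$. ∎

**Corollary 3.2.** *For all $n$-sequences $\mathbf x$ and all $0\le j\le i\le n$, we have $H^j(\mathbf x;M)\preceq H^i(\mathbf x;M)$. Moreover, Theorem A(2) holds over $R$.*

*Proof.* By (F1), Lemma 2.2 applies with $\mathfrak c_r=\mathfrak b_r$. After changing the generators of $I$, we may therefore assume that $\mathbf x$ is $N$-adapted, with $N$ independent of $I$. Then
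$$H^j(\mathbf x;M)=T^j_n\preceq\Delta_j\subseteq\Delta_i\preceq T^i_n=H^i(\mathbf x;M).$$
For $i<n$ we also have $\ell T^i_{n-1}\asymp\ell\Delta_i\asymp\ell T^i_n$. The last assertion of Proposition 3.1 now gives Theorem A(2). ∎

### 3.2. Comparison with local cohomology

**Proposition 3.3.** *For all $n$-sequences $\mathbf x$ and all $0\le i\le n$,*
$$H^i(\mathbf x;M)\preceq S_i(I)\preceq H^i(\mathbf x;M).$$

*Proof.* Use (3.2) with $r=n$. By Matlis duality,
$$E_2^{p,q}\cong H_p(\mathbf x;D^q)^\vee\cong H^{n-p}(\mathbf x;D^q)^\vee.$$
Corollary 3.2, applied to each of the finitely many modules $D^q$, gives $H^{n-p}(\mathbf x;D^q)\preceq H^n(\mathbf x;D^q)$. Dualizing, we obtain
$$E_2^{p,q}\preceq E_2^{0,q}=(0:_{H^q_{\mathfrak m}(M)}I)\qquad\text{for all }p,q.\tag{3.5}$$
The module $H^i(\mathbf x;M)$ is filtered by subquotients of the $E_2^{i-q,q}$ for $0\le q\le i$. Hence $H^i(\mathbf x;M)\preceq S_i(I)$.

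We prove the other relation by induction on $i$. For $i=0$ the two modules are equal. For $i>0$, the induction hypothesis and Corollary 3.2 give
$$S_{i-1}(I)\preceq H^{i-1}(\mathbf x;M)\preceq H^i(\mathbf x;M).\tag{3.6}$$
It remains to treat the summand $E_2^{0,i}$ of $S_i(I)$. It has the filtration
$$E_2^{0,i}\supseteq E_3^{0,i}\supseteq\dots\supseteq E_{i+2}^{0,i}=E_\infty^{0,i}.$$
The last term is a quotient of $H^i(\mathbf x;M)$. For $2\le s\le i+1$, the differential $d_s$ identifies $E_s^{0,i}/E_{s+1}^{0,i}$ with a subquotient of $E_2^{s,i-s+1}$. By (3.5) and (3.6),
$$E_2^{s,i-s+1}\preceq S_{i-1}(I)\preceq H^i(\mathbf x;M).$$
Therefore $E_2^{0,i}\preceq H^i(\mathbf x;M)$. ∎

### 3.3. Conclusion

*Proof of Theorem A.* We may assume that $R$ is complete. Let $R'$ be the completion of $R[X]_{\mathfrak mR[X]}$. The map $R\to R'$ is faithfully flat, $\mathfrak mR'$ is the maximal ideal, and the residue field is infinite. This base change preserves lengths and commutes with forming $H^i(\mathbf x;M)$ and $S_i(I)$.

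Applying Corollary 3.2 and Proposition 3.3 over $R'$, we obtain over $R$ both part (2) and the relations
$$\ell H^i(\mathbf x;M)\asymp\ell S_i(I),\qquad\bigl(\operatorname{Ann}H^i(\mathbf x;M)\bigr)^c\subseteq\operatorname{Ann}S_i(I),$$
with $c$ independent of $\mathbf x$.

Let $D=\bigoplus_{q\le i}D^q$, so that $S_i(I)^\vee\cong D/ID$. The modules $D$, $R/\mathfrak b_i$ and $\bigoplus_{P\in\Lambda_i}R/P$ have the same support. So (F3) gives the remaining comparisons in (1).

If $D$ is generated by $\mu\ge1$ elements, the standard properties of Fitting ideals give
$$\bigl(\operatorname{Ann}S_i(I)\bigr)^\mu=\bigl(\operatorname{Ann}(D/ID)\bigr)^\mu\subseteq\operatorname{Fitt}_0(D/ID)\subseteq I+\operatorname{Ann}D.$$
Since $(\operatorname{Ann}D)^{i+1}\subseteq\mathfrak b_i$, the first inclusion in (3) follows. The second is (3.4) with $r=n$, whose proof did not use the assumption on $k$. ∎

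*Proof of Corollary D.* Put $\delta_t=\ell(M/I_tM)-e(I_t;M)=\chi^{d-1}(\mathbf x_t;M)$. Since $S_i(I_t)\subseteq S_{d-1}(I_t)$ for $i<d$, Theorem A gives
$$\delta_t\ \asymp\ \sum_{i<d}\ell H^i(\mathbf x_t;M)\ \asymp\sum_{P\in\Lambda_{d-1}}e(I_t;\widehat R/P).$$
Condition (i) is equivalent to $\delta_t/\ell(M/I_tM)\to0$, and also to $\delta_t/e(I_t;M)\to0$. This proves (1). Dividing the display by $\ell(R/I_t)$ proves (2). ∎

**Remark 3.4.** The ideal $(x_1^t,\dots,x_n^t)$ is a reduction of $I^t$. Theorem A therefore gives
$$\ell H^i(x_1^t,\dots,x_n^t;M)\asymp\sum_{P\in\Lambda_i}t^{\dim\widehat R/P}\,e(I;\widehat R/P),$$
uniformly in both $\mathbf x$ and $t$. This is the exact order of growth of the lengths bounded from above in [KMQSY, Theorem B].

## 4. The optimal threshold

We first realize Koszul cohomology over a localization of $R$ by systems of parameters of $R$ lying in arbitrarily high powers of $\mathfrak m$. The idea of using a last parameter of the form $g+z^t$ is taken from [KMQSY, §2.1].

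**Proposition 4.1.** *Let $P$ be a prime with $\dim R/P=1$, and let $\mathbf y$ be a $(d-1)$-sequence of $R_P$. Then for $0\le i\le d$,*
$$\limsup_{I\to0}\frac{\ell H^i(\mathbf x;M)}{\ell(R/I)}\ge\frac{\ell H^{i-1}(\mathbf y;M_P)}{\ell(R_P/(\mathbf y))},\qquad\limsup_{I\to0}\frac{\chi^i(\mathbf x;M)}{\ell(R/I)}\ge\frac{\chi^{i-1}(\mathbf y;M_P)}{\ell(R_P/(\mathbf y))}.$$

*Proof.* Fix $s\ge1$ and put $J=(\mathbf y)$. After multiplying by units of $R_P$, we may represent each $y_r$ by an element of $\mathfrak m^s\cap P$. Let $\mathfrak c$ be the intersection of $\mathfrak m^s$ with the contraction of $PJ$ to $R$. Its radical is $P$, so $\mathfrak c$ lies in no prime $Q$ with $\dim R/Q\ge2$.

By prime avoidance for cosets [Ka, Theorem 124], we can successively choose $x_r\in y_r+\mathfrak c$, for $1\le r\le d-1$, outside all minimal primes $Q$ of $(x_1,\dots,x_{r-1})$ with $\dim R/Q\ge2$. Put $\mathbf x'=x_1,\dots,x_{d-1}$. Then $(\mathbf x')\subseteq\mathfrak m^s\cap P$ and $\dim R/(\mathbf x')=1$. By Nakayama's lemma, $(\mathbf x')R_P=J$.

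Let $P,Q_1,\dots,Q_h$ be the minimal primes of $(\mathbf x')$. Choose
$$g\in(\mathfrak m^s\cap P)\setminus\bigcup_jQ_j,\qquad z\in\Bigl(\mathfrak m\cap\bigcap_jQ_j\Bigr)\setminus P.$$
For $t\ge s$ put $f_t=g+z^t$. Then $\mathbf x',f_t$ is a system of parameters contained in $\mathfrak m^s$.

Let $H$ be a finitely generated $R/(\mathbf x')$-module. Since $(0:_Hf_t)\subseteq H^0_{\mathfrak m}(H)$, its length is bounded in $t$. Also $f_t\equiv z^t$ modulo $P$, and $f_t\equiv g$ modulo each $Q_j$. With $a=\ell(R/(P,z))\ge1$, formula (F4) gives
$$\ell(H/f_tH)=at\,\ell(H_P)+O(1).$$

For any finitely generated $R$-module $L$, apply these two facts to the exact sequence
$$0\to H^{j-1}(\mathbf x';L)/f_tH^{j-1}(\mathbf x';L)\to H^j(\mathbf x',f_t;L)\to(0:_{H^j(\mathbf x';L)}f_t)\to0.$$
We obtain
$$\ell H^j(\mathbf x',f_t;L)=at\,\ell H^{j-1}(\mathbf y;L_P)+O(1).$$
Use this for $L=M$ and $j\le i$, and for $L=R$ and $j=d$. As $t\to\infty$, the two ratios for $\mathbf x',f_t$ tend to the stated lower bounds. Since $s$ was arbitrary, the proposition follows. ∎

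The next lemma controls the denominator. Its proof uses the method of blowing up to resolve a curve, as in Bennett's work on Hilbert functions [B].

**Lemma 4.2.** *Let $(A,\mathfrak n)$ be a Noetherian local ring and $P$ a prime such that $B=A/P$ is complete of dimension one. Let $\mathbf u=u_1,\dots,u_n$ generate an $\mathfrak n$-primary ideal. Then there are $y_1,\dots,y_{n-1}\in PA_P$ with*
$$\ell\bigl(A_P/(\mathbf y)\bigr)\le\ell\bigl(A/(\mathbf u)\bigr).$$

*Proof.* The normalization $W$ of $B$ is a discrete valuation ring, finite over $B$. We use induction on $\ell_B(W/B)$. Renumber so that the image $\bar u_n$ has least valuation among the $\bar u_r$, and put $w_r=\bar u_r/\bar u_n\in W$.

Suppose first that all $w_r$ lie in $B$, as is the case when $B=W$. After subtracting multiples of $u_n$, we may assume $u_1,\dots,u_{n-1}\in P$. The ring $H=A/(u_1,\dots,u_{n-1})$ then has dimension one, and (F4) gives $\ell(H/u_nH)\ge\ell(H_P)$. Take $y_r=u_r$.

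Otherwise, $B'=B[w_1,\dots,w_{n-1}]$ is a complete one-dimensional local domain with normalization $W$, and $\ell_{B'}(W/B')<\ell_B(W/B)$. Consider the surjection
$$A_1=A[X_1,\dots,X_{n-1}]/(u_r-u_nX_r:r<n)\longrightarrow B',\qquad X_r\mapsto w_r.$$
Let $A'$ be the localization of $A_1$ at the preimage of the maximal ideal of $B'$, and let $P'=\ker(A'\to B')$. Then $A'/P'=B'$. Since $u_n\notin P'$ and $A_1[1/u_n]=A[1/u_n]$, we have $A'_{P'}=A_P$.

The ring $A'/u_nA'$ is a localization of $(A/(\mathbf u))[X_1,\dots,X_{n-1}]$ at a maximal ideal. The corresponding maximal ideal of $(A/\mathfrak n)[X_1,\dots,X_{n-1}]$ is generated by $n-1$ elements. Lift these to $g_1,\dots,g_{n-1}\in A'$. A composition series of $A/(\mathbf u)$ induces a filtration of $A'/(g_1,\dots,g_{n-1},u_n)$ whose factors are quotients of the residue field of $A'$. Hence
$$\ell_{A'}\bigl(A'/(g_1,\dots,g_{n-1},u_n)\bigr)\le\ell_A\bigl(A/(\mathbf u)\bigr).$$
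Now apply the induction hypothesis to $A'$, $P'$ and $g_1,\dots,g_{n-1},u_n$. ∎

*Proof of Theorem B.* The implications (a)⇒(b) and (c)⇒(d) follow from Theorem A. The implication (b)⇒(c) holds because $\ell(R/I)\ge s$ whenever $I\subseteq\mathfrak m^s$.

We prove (d)⇒(a). Extension gives a bijection between the $\mathfrak m$-primary ideals of $R$ and those of $\widehat R$. It preserves colengths, numbers of generators and containment in powers of the maximal ideal. So we may assume that $R$ is complete.

Suppose $H^j_{\mathfrak m}(M)$ has infinite length for some $j\le i$. Then there is a prime $P\in\operatorname{Supp}D^j$ with $\dim R/P=1$. By (F1), $H^{j-1}_{PR_P}(M_P)\ne0$.

By Lemma 4.2, there is a $(d-1)$-sequence $\mathbf y$ of $R_P$ with $\ell(R_P/(\mathbf y))\le\nu(R)$. The socle of $H^{j-1}_{PR_P}(M_P)$ is nonzero and is killed by $\mathbf y$. Since $0\le j-1\le i-1<d-1$, Theorem A over $R_P$ shows that the integer $\chi^{i-1}(\mathbf y;M_P)$ is positive. By Proposition 4.1, the upper limit in (d) is at least $1/\nu(R)$. ∎

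**Example 4.3.** Fix $1\le i<d$ and $a\ge1$. Let
$$R=k[[u,z_1,\dots,z_d]]/(u^a),\qquad P=(u,z_1,\dots,z_{d-i}),\qquad M=R\oplus R/P.$$
Then $\nu(R)=a$, and $H^i_{\mathfrak m}(M)\cong(R/P)^\vee$ has infinite length. The lower local cohomology of $M$ vanishes, so (3.2) gives $\ell H^i(\mathbf x;M)=\ell(R/(I+P))$ for every parameter ideal $I=(\mathbf x)$. On the other hand,
$$\ell(R/I)=e(I;R)=a\,e(I;R/(u))=a\,\ell(R/(I,u))\ge a\,\ell(R/(I+P)).$$
Together with Theorem B, this shows that both upper limits in that theorem equal $1/\nu(R)$.

## 5. The exact asymptotic ratio

**Lemma 5.1.** *Let $R$ be any Noetherian local ring of positive dimension. Fix $j\ge0$ and put $\beta=\max_{P\ne\mathfrak m}\beta_j^{R_P}(M_P)$. For every $\varepsilon>0$ there is a constant $c$ such that*
$$\ell\operatorname{Tor}^R_j(R/J,M)\le(\beta+\varepsilon)\,\ell(R/J)+c$$
*for all ideals $J$ of finite colength.*

*Proof.* Write $\tau(J)$ for the left side. Call an ideal $\mathfrak a$ *good* if, for every $\varepsilon>0$, there is a constant $c$ that works for all $J\supseteq\mathfrak a$ of finite colength. We must show that $(0)$ is good. If it is not, let $\mathfrak a$ be maximal among the ideals that are not good.

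Put $b=\beta^R_j(M)$. Since $\tau(J)\le b\,\ell(R/J)$, every ideal of finite colength is good. For $f\in R$, the exact sequence $0\to R/(J:f)\to R/J\to R/(J,f)\to0$ gives
$$\tau(J)\le\tau(J:f)+\tau(J+(f)),\qquad\ell(R/J)=\ell(R/(J:f))+\ell(R/(J,f)).\tag{5.1}$$
Suppose $fg\in\mathfrak a$ with $f,g\notin\mathfrak a$. For $J\supseteq\mathfrak a$, the ideals $J:f$ and $J+(f)$ contain the good ideals $\mathfrak a+(g)$ and $\mathfrak a+(f)$, respectively. Then (5.1) makes $\mathfrak a$ good. Hence $\mathfrak a=P$ is a prime different from $\mathfrak m$.

Let $(F,\partial)$ be a minimal free resolution of $M$. For $q=j,j+1$, let $\rho_q$ be the rank of $\partial_q$ over the fraction field of $R/P$. Then
$$b-\rho_j-\rho_{j+1}=\beta_j^{R_P}(M_P)\le\beta.$$
For each of these two values of $q$, choose a $\rho_q\times\rho_q$ minor of $\partial_q$ outside $P$, an empty minor being $1$. Let $f\notin P$ be the product of the two minors.

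Let $B$ be a module of finite length. By Cramer's rule, the projection of $\operatorname{im}(\partial_q\otimes B)$ onto the rows of the chosen minor contains $(fB)^{\rho_q}$. Thus
$$\ell\operatorname{Tor}_j(B,M)\le b\,\ell B-(\rho_j+\rho_{j+1})\,\ell(fB)\le\beta\,\ell B+b\,\ell(B/fB).\tag{5.2}$$

Given $\varepsilon>0$, choose $s\ge1$ with $b/(s+1)\le\varepsilon/2$. Let $J\supseteq P$ have finite colength, and put $A=R/J$. The lengths $\ell(f^tA/f^{t+1}A)$ are nonincreasing in $t$, so
$$\ell(f^sA/f^{s+1}A)\le\ell(A)/(s+1).$$
Applying (5.2) to $B=f^sA\cong R/(J:f^s)$ gives
$$\tau(J:f^s)\le\beta\,\ell(R/(J:f^s))+\tfrac\varepsilon2\,\ell(R/J).$$
The ideal $P+(f^s)$ is good, so
$$\tau(J+(f^s))\le(\beta+\tfrac\varepsilon2)\,\ell(R/(J,f^s))+c$$
with $c$ independent of $J$. Adding these two inequalities and using (5.1) shows that $P$ is good, a contradiction. ∎

*Proof of Theorem C.* Put $j=d-i$. Since $R$ is Cohen–Macaulay, $H^i(\mathbf x;M)\cong\operatorname{Tor}_j^R(R/I,M)$ for every parameter ideal $I=(\mathbf x)$. Lemma 5.1 gives the inequality "$\le$".

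Betti numbers do not increase under localization. So the maximum is attained at a prime $P$ with $\dim R/P=1$. The ring $R_P$ is regular of dimension $d-1$. For a regular system of parameters $\mathbf y$ of $R_P$, we have
$$\ell(R_P/(\mathbf y))=1,\qquad \ell H^{i-1}(\mathbf y;M_P)=\beta_j^{R_P}(M_P).$$
Proposition 4.1 gives the inequality "$\ge$". ∎

For example, let $R$ be regular with $d\ge1$, and let $M$ have positive rank. The case $i=d$ measures exactly how far Lech's formula can fail:
$$\liminf_{I\to0}\frac{e(I;M)}{\ell(M/IM)}=\frac{\operatorname{rank}M}{\max_{P\ne\mathfrak m}\beta_0^{R_P}(M_P)}.$$

## 6. The first Hilbert coefficient

Recall that $e_1(I;M)$ is defined by
$$\ell(M/I^{t+1}M)=e(I;M)\binom{t+d}{d}-e_1(I;M)\binom{t+d-1}{d-1}+\cdots\qquad(t\gg0).$$
We use the following formula [G+, Proposition 2.2(a),(d)]. Suppose $\dim M=d\ge2$ and the parameter ideal $I$ is generated by a superficial sequence $x_1,\dots,x_d$ for $M$. With $M'=M/(x_1,\dots,x_{d-2})M$, we have
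$$-e_1(I;M)=\ell\bigl(0:_{H^1_{\mathfrak m}(M')}x_{d-1}\bigr).\tag{6.1}$$

*Proof of Theorem E.* By Theorem A, it suffices to show that $-e_1(I;M)\asymp\ell H^{d-1}(\mathbf x;M)$. We may assume that $R$ is complete.

By (F1), a prime $P\in\operatorname{Supp}D^q$ with $\dim R/P=q$ is associated to $M$. Since $M$ is unmixed, it follows that
$$H^0_{\mathfrak m}(M)=0,\qquad\dim R/\mathfrak b_{r+1}\le r\quad(0\le r\le d-2).$$
These properties, and both quantities being compared, are preserved by the base change $R\to R'$ of §3.3. So we may also assume that $k$ is infinite.

Apply Lemma 2.2 with $n=d$, taking $\mathfrak c_r=\mathfrak b_{r+1}$ for $r\le d-2$ and $\mathfrak c_r=\mathfrak b_r$ for $r=d-1,d$. We obtain an integer $N$ independent of $I$ and a superficial sequence $\mathbf x$ generating $I$. Since $\mathfrak c_r\subseteq\mathfrak b_r$, this sequence is $N$-adapted. By Proposition 3.1, it suffices to compare $E:=-e_1(I;M)$ with $\ell\Delta_{d-1}$.

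Put $U_r=T_r^{r+1}$ for $0\le r\le d-2$. By (3.4) and the choice of $\mathfrak c_r$, we have $I^NU_r=0$. So each $U_r$ has finite length.

By superficiality, each $x_s$ has a kernel of finite length on $M/(x_1,\dots,x_{s-1})M$. Hence $H^q(x_1,\dots,x_{d-2};M)$ has finite length for $q<d-2$. The spectral sequence (3.3) then gives $U_{d-2}\cong H^1_{\mathfrak m}(M')$. So (6.1) reads
$$E=\ell(0:_{U_{d-2}}x_{d-1}).$$
By (3.1), $E\le\ell T^{d-1}_{d-1}\le\ell\Delta_{d-1}$.

For the reverse inequality, Lemma 2.1(4) gives $\ell U_{d-2}\le NE$. For $r<d-2$, the same lemma and (3.1) give
$$\ell U_r\le N\,\ell(U_r/x_{r+1}U_r)\le N\,\ell U_{r+1}.$$
Thus $\ell U_r\le N^{d-1}E$ for all $r\le d-2$. Finally, $T^0_0=H^0_{\mathfrak m}(M)=0$, and (3.1) gives
$$\ell T^{r+1}_{r+1}\le\ell T^r_r+\ell U_r\qquad(0\le r\le d-2).$$
Summing, we conclude that $\ell\Delta_{d-1}\le d^2N^{d-1}E$. ∎
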